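\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\def\pa{\partial}
\def\Om{\Omega}
\def\om{\omega}
\def\ga{\gamma}
\def\ka{\kappa}
\newcommand{\R}{\mathbb R}
\newenvironment{proof}{\noindent{\it Proof}.\ }{\hfill$\diamond$\medskip}

\begin{document}

\centerline{\Large\bf A short convergence proof for the}
\medskip
\centerline{\Large\bf Fourier Singular Complement Method}
\medskip
\centerline{\Large\bf in prismatic domains}
\vskip1truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\footnotesize
Ciarlet, Jung, Kaddouri, Labrunie and Zou proved that their Fourier Singular Complement Method
for the Poisson problem in a non-convex prism converges in the energy norm with order
$O(h+N^{-1})$, where $h$ is the mesh size in the section and $N$ the number of Fourier modes.
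We give a short proof of this theorem, for the same algorithm. It rests on one best approximation
inequality, applied twice to each mode. No duality argument, fractional Sobolev space or
parameter-dependent corner estimate is used. The proof requires one derivative of the right-hand
side along the edge, instead of two.
\end{abstract}

\bigskip

\section{Introduction}

Near a reentrant corner, the $P_1$ finite element method loses its first order accuracy on
quasi-uniform meshes. The {\em Singular Complement Method} (SCM) restores it by adding one
singular function per corner to the discrete solution. It is due to Assous, Ciarlet and
Sonnendr\"ucker \cite{AsCS98} for Maxwell's equations, and to Ciarlet and He \cite{CiHe03} for
2D scalar problems, where it is closely related to the method of Moussaoui \cite{Mous85}.

Several other 2D methods first extract an approximate singularity coefficient from a finite
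element solution, and then use it to correct that solution: see Blum and Dobrowolski
\cite{BlDo82}, Brenner \cite{Bren99}, and Kim and Lee \cite{KiLe16}. For 3D edges, the treatment
of the singularity can be combined with a Fourier expansion, as in \cite{Hein96,KiKw09,NkJu19}.

We are concerned with the {\em Fourier Singular Complement Method} (FSCM) of Ciarlet, Jung,
Kaddouri, Labrunie and Zou \cite{CJKLZ1}. Given a polygon $\om$, the prism
$\Om=\om\times\,]0,L[$ and $f\in L^2(\Om)$, it approximates the problem:\\
{\em Find $u\in H^1_0(\Om)$ such that}
\begin{equation}\label{Poisson}
-\Delta u=f\quad\mbox{in }\Om.
\end{equation}
The main result of that paper \cite[Theorem 6.1]{CJKLZ1} is an error bound of order
$h+N^{-1}$. The difficulty is to control the error on each mode explicitly in terms of its
frequency. In \cite{CJKLZ1}, the errors on the regular part, on the singular function and on
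its coefficient are bounded separately, and each must be of order $h$. This takes two
Aubin--Nitsche arguments, and Grisvard's corner estimates for the operator $-\Delta+\mu$ with
large $\mu$. The axisymmetric case \cite{CJKLZ2} relies on estimates of the same kind.

We do not separate these errors. In the last step of the algorithm, the finite element part of
the solution absorbs the interpolant of the singular function. An error on the coefficient is
therefore multiplied only by an interpolation error, which is $O(h^{1/2})$. So it is enough to
know the coefficient up to $O(h^{1/2})$, and the energy estimate gives this accuracy.

This damping of the coefficient error is the mechanism behind the 2D correction methods
\cite{Bren99,KiLe16}, and the use of the coefficient of the explicit singular function goes back
to \cite{Mous85,CiHe03}. Our contribution is to observe that the FSCM has this structure, and that
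the two crude bounds suffice for all the modes at once. Two classical results are quoted: the
corner decomposition for the 2D Laplacian, with no parameter (Lemma~\ref{lem:corner}), and the
Lagrange interpolation estimate (\ref{interp}). We take the definition of the method from
\cite{CJKLZ1}, but none of its lemmas.

Section~2 reduces (\ref{Poisson}) to a sequence of 2D problems, and Section~3 recalls the corner
decomposition. In Section~4 we describe the SCM and bound its error on one mode. The modes are
summed in Section~5.

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $\Om$, on the shape regularity of
the meshes, and on the constant $C^\star$ of the algorithm. The scalar product and norm of
$L^2(\om)$ are $(\cdot,\cdot)$ and $\|\cdot\|_0$, and $|v|_1=\|\nabla v\|_0$.

\section{Fourier expansion in prismatic domains}

As in \cite{CJKLZ1}, set
\[
h^1_\diamond(\Om)=H^1_0(]0,L[,L^2(\om)),\qquad h^2(\Om)=H^2(]0,L[,L^2(\om)).
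\]
For $k\ge1$, let $\ka_k=k\pi/L$, and define on $H^1(\om)$
\[
a_k(v,w)=(\nabla v,\nabla w)+\ka_k^2(v,w),\qquad \|v\|_{a_k}^2=a_k(v,v).
\]
The Fourier coefficients of $v\in L^2(\Om)$ are $v_k=\frac2L\int_0^Lv\sin(\ka_kx_3)\,dx_3$.
If $v\in h^1_\diamond(\Om)$, integration by parts shows that $\pa_3v$ has zero mean in $x_3$ and
cosine coefficients $\ka_kv_k$. Parseval's identity then gives
\begin{equation}\label{Parseval}
\|v\|^2_{L^2(\Om)}=\frac L2\sum_{k\ge1}\|v_k\|_0^2,\qquad
\|\pa_3v\|^2_{L^2(\Om)}=\frac L2\sum_{k\ge1}\ka_k^2\|v_k\|_0^2,
\end{equation}
and, if moreover $v\in H^1(\Om)$,
\begin{equation}\label{Parseval1}
\|\nabla v\|^2_{L^2(\Om)}=\frac L2\sum_{k\ge1}\|v_k\|_{a_k}^2.
\end{equation}

Testing (\ref{Poisson}) with $v(x_1,x_2)\sin(\ka_kx_3)$, we see that $u_k\in H^1_0(\om)$ solves
\begin{equation}\label{mode}
a_k(u_k,v)=(f_k,v)\quad\forall v\in H^1_0(\om),
\end{equation}
that is, $-\Delta u_k=f_k-\ka_k^2u_k$. The choice $v=u_k$ yields
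$\|u_k\|_{a_k}^2\le\|f_k\|_0\|u_k\|_0\le\ka_k^{-1}\|f_k\|_0\|u_k\|_{a_k}$. Hence
\begin{equation}\label{apriori}
\ka_k^2\|u_k\|_0\le\ka_k\|u_k\|_{a_k}\le\|f_k\|_0,\qquad \|\Delta u_k\|_0\le2\|f_k\|_0.
\end{equation}

\section{Regular-singular decomposition in the section $\om$}

We keep the standing assumption of \cite{CJKLZ1}: the polygon $\om$ has one reentrant corner, of
angle $\pi/\alpha$ with $1/2<\alpha<1$. Let $(\rho,\phi)$ be polar coordinates at this corner, such
that the adjacent sides $\ga_1,\ga_2$ lie on $\phi=0$ and $\phi=\pi/\alpha$. Set
\[
\phi_P=\rho^\alpha\sin(\alpha\phi),\qquad p_P=\rho^{-\alpha}\sin(\alpha\phi).
\]
Let $\xi(\rho)$ be a smooth function, equal to one near the corner and to zero on all sides other
than $\ga_1,\ga_2$. Then $s=-(1-\xi)p_P$ is smooth on $\overline\om$. Its trace is $0$ on
$\ga_1\cup\ga_2$ and $-p_P$ on the other sides. The {\em dual singular function} is
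\[
p_s=p_P+\tilde p\in L^2(\om),\qquad\mbox{where }\tilde p\in s+H^1_0(\om),\quad\Delta\tilde p=0.
\]
The following result is classical; see \cite[Chapter 2]{Gris92}, and \cite{Mous85,CiHe03} for
this form of the coefficient.

\begin{lemma}\label{lem:corner}
If $v\in H^1_0(\om)$ and $\Delta v\in L^2(\om)$, then $v=w+\lambda\phi_P$, with
\[
\lambda=\frac1\pi(-\Delta v,p_s),\qquad \|w\|_{H^2(\om)}+|\lambda|\lesssim\|\Delta v\|_0.
\]
\end{lemma}
It is often stated with $\xi\phi_P$ in place of $\phi_P$, which is equivalent because
$(1-\xi)\phi_P$ is smooth.

The second derivatives of $\phi_P$ are $O(\rho^{\alpha-2})$, and $\frac43(2-\alpha)<2$ since
$\alpha>1/2$. Thus $\phi_P\in W^{2,4/3}(\om)$. Applying the Lemma to $\tilde p-s$, we obtain
\begin{equation}\label{reg}
\phi_P,\ \tilde p\in W^{2,4/3}(\om).
\end{equation}
Applying it to $u_k$, and using (\ref{apriori}), we obtain $u_k=w_k+\lambda_k\phi_P$, with
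\begin{equation}\label{split}
\lambda_k=\frac1\pi(f_k-\ka_k^2u_k,p_s),\qquad
\|w_k\|_{H^2(\om)}+|\lambda_k|\lesssim\|f_k\|_0.
\end{equation}

\section{The SCM in the section $\om$}

Consider a shape-regular family of triangulations of $\om$, with mesh size
$h\le{\rm diam}\,\om$. Let $V^h$ be the space of continuous piecewise linear functions,
$V^h_0=V^h\cap H^1_0(\om)$, and $\Pi_h$ the nodal interpolation operator. For $q\in\{4/3,2\}$ and
$v\in W^{2,q}(\om)\subset C(\overline\om)$, one has
\begin{equation}\label{interp}
\|v-\Pi_hv\|_0+h\,|v-\Pi_hv|_1\lesssim h^{3-2/q}\,|v|_{W^{2,q}(\om)}.
\end{equation}
This is \cite[Theorem 3.1.6]{Ciar78} on each triangle, summed by means of
$\|\cdot\|_{\ell^2}\le\|\cdot\|_{\ell^q}$.

\subsection{The discrete singular functions}

The method approximates $p_s$ by $p_s^h=p_P+\tilde p_h$, where $\tilde p_h\in\Pi_hs+V^h_0$ solves
\[
(\nabla\tilde p_h,\nabla v)=0\quad\forall v\in V^h_0.
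\]
Note that $p_s^h\ne0$, because $p_P\notin H^1(\om)$.

\begin{lemma}\label{lem:ps}
One has $\|p_s-p_s^h\|_0\lesssim h^{1/2}$.
\end{lemma}
\begin{proof}
The function $p_s-p_s^h=\tilde p-\tilde p_h$ is orthogonal to $V^h_0$ for
$(\nabla\cdot,\nabla\cdot)$, and $\tilde p_h-\Pi_h\tilde p\in V^h_0$. By Pythagoras' theorem,
(\ref{reg}) and (\ref{interp}),
\[
|\tilde p-\tilde p_h|_1\le|\tilde p-\Pi_h\tilde p|_1\lesssim h^{1/2}.
\]
Since $\tilde p-\tilde p_h$ vanishes on $\ga_1$, the Poincar\'e inequality applies.
\end{proof}

The discrete primal singular function is $\phi_s^h=\tilde\phi_h+\beta_h^\star\phi_P$, where
$\beta_h^\star=\frac1\pi\|p_s^h\|_0^2$ and $\tilde\phi_h\in-\beta_h^\star\Pi_h\phi_P+V^h_0$ solves
$(\nabla\tilde\phi_h,\nabla v)=(p_s^h,v)$ for all $v\in V^h_0$. We shall only use that
\begin{equation}\label{phis}
\phi_s^h\in\beta_h^\star\psi_h+V^h_0,\qquad\mbox{where }\psi_h=\phi_P-\Pi_h\phi_P.
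\end{equation}

\subsection{The algorithm}

Fix $C^\star>0$ and $\theta\in[\frac12,1]$. The algorithm of \cite{CJKLZ1} is the case
$\theta=1/(2-\alpha_0)$, with $\frac12<\alpha_0<\alpha$.

\medskip
\noindent\underline{\bf Step 1}. {\em Find $z_k^h\in V^h_0$ such that}
$a_k(z_k^h,v)=(f_k,v)$ for all $v\in V^h_0$. Set
\[
c_k^h=\frac{(f_k-\ka_k^2z_k^h,p_s^h)}{\|p_s^h\|_0^2}\quad\mbox{if }\ka_k<C^\star h^{-\theta},
\qquad c_k^h=0\quad\mbox{otherwise}.
\]
\underline{\bf Step 2}. {\em Find $\tilde u_k^h\in V^h_0$ such that}
\[
a_k(\tilde u_k^h,v)+c_k^h\,a_k(\phi_s^h,v)=(f_k,v)\quad\forall v\in V^h_0.
\]
The SCM approximation of $u_k$ is $u_k^h=\tilde u_k^h+c_k^h\phi_s^h$.

\subsection{Error estimate for one mode}

For $t\in\R$, let $y_k(t)$ be the unique element of $t\psi_h+V^h_0$ such that
\[
a_k(y_k(t),v)=(f_k,v)\quad\forall v\in V^h_0.
\]
Both steps of the algorithm solve a problem of this form. Indeed, by (\ref{phis}),
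\begin{equation}\label{both}
z_k^h=y_k(0),\qquad u_k^h=y_k(\lambda_k^h),\qquad\mbox{where }\lambda_k^h=\beta_h^\star c_k^h.
\end{equation}
By (\ref{mode}), $u_k-y_k(t)$ is $a_k$-orthogonal to $V^h_0$. Hence $y_k(t)$ is the best
approximation of $u_k$ in $t\psi_h+V^h_0$, for the norm $\|\cdot\|_{a_k}$.

\begin{lemma}\label{lem:key}
For all $k\ge1$ and $t\in\R$,
\[
\|u_k-y_k(t)\|_{a_k}\lesssim(1+\ka_kh)\big(h\,\|f_k\|_0+h^{1/2}|\lambda_k-t|\big).
\]
\end{lemma}
\begin{proof}
Compare $y_k(t)$ with $t\psi_h+\Pi_hu_k\in t\psi_h+V^h_0$. Since $u_k=w_k+\lambda_k\phi_P$,
\[
u_k-(t\psi_h+\Pi_hu_k)=(w_k-\Pi_hw_k)+(\lambda_k-t)(\phi_P-\Pi_h\phi_P).
\]
Apply (\ref{interp}) to $w_k$ with $q=2$ and to $\phi_P$ with $q=4/3$, and use (\ref{split}).
\end{proof}

\begin{theorem}\label{thm:mode}
For all $k\ge1$, one has $\|u_k-u_k^h\|_{a_k}\lesssim\ka_k\,h\,\|f_k\|_0$.
\end{theorem}
\begin{proof}
Suppose first that $\ka_k\ge C^\star h^{-\theta}$. Then $u_k^h=y_k(0)$, and $\ka_k^2h\gtrsim1$
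because $\theta\ge1/2$. Comparing $y_k(0)$ with $0$, we get from (\ref{apriori})
\[
\|u_k-u_k^h\|_{a_k}\le\|u_k\|_{a_k}\le\ka_k^{-1}\|f_k\|_0\lesssim\ka_kh\,\|f_k\|_0.
\]

Suppose now that $\ka_k<C^\star h^{-\theta}$. Then $\ka_kh\lesssim1$ because $\theta\le1$.
Lemma~\ref{lem:key} with $t=0$, and the bound on $\lambda_k$ in (\ref{split}), give
\begin{equation}\label{pred}
\ka_k\|u_k-z_k^h\|_0\le\|u_k-z_k^h\|_{a_k}\lesssim h^{1/2}\|f_k\|_0.
\end{equation}
The factor $\|p_s^h\|_0^2$ cancels in $\beta_h^\star c_k^h$, so that
$\pi\lambda_k^h=(f_k-\ka_k^2z_k^h,p_s^h)$. Subtracting this from the formula in (\ref{split}),
\[
\pi(\lambda_k-\lambda_k^h)=(f_k-\ka_k^2z_k^h,\,p_s-p_s^h)-\ka_k^2(u_k-z_k^h,\,p_s).
\]
Taking $v=z_k^h$ in Step 1 gives $\ka_k^2\|z_k^h\|_0\le\|f_k\|_0$. With Lemma~\ref{lem:ps},
(\ref{pred}) and $\ka_k\ge\pi/L$, it follows that
\[
|\lambda_k-\lambda_k^h|\lesssim\ka_kh^{1/2}\|f_k\|_0.
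\]
Lemma~\ref{lem:key} with $t=\lambda_k^h$ now yields the result.
\end{proof}

\begin{remark}
By (\ref{both}), $u_k^h$ is determined by $\lambda_k^h$, $\psi_h$ and $f_k$. It can thus be
computed without solving for $\tilde\phi_h$, which explains why no error estimate on $\phi_s^h$
is needed.
\end{remark}

\section{Convergence of the FSCM}

The FSCM approximation of $u$ with $N\ge1$ modes is
\[
U_N^h(x_1,x_2,x_3)=\sum_{k=1}^Nu_k^h(x_1,x_2)\sin(\ka_kx_3).
\]
Estimate (\ref{main}) below is Theorem 6.1 of \cite{CJKLZ1}.

\begin{theorem}
If $f\in h^1_\diamond(\Om)$, then
\begin{equation}\label{strong}
\|\nabla(u-U_N^h)\|_{L^2(\Om)}\lesssim h\,\|\pa_3f\|_{L^2(\Om)}+N^{-1}\|f\|_{L^2(\Om)}.
\end{equation}
In particular, if $f\in h^1_\diamond(\Om)\cap h^2(\Om)$, then
\begin{equation}\label{main}
\|\nabla(u-U_N^h)\|_{L^2(\Om)}\lesssim
(h+N^{-1})\Big\{\|f\|_{L^2(\Om)}+\|\pa_{33}f\|_{L^2(\Om)}\Big\}.
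\end{equation}
\end{theorem}
\begin{proof}
The error belongs to $H^1(\Om)\cap h^1_\diamond(\Om)$. By (\ref{Parseval1}),
Theorem~\ref{thm:mode} and (\ref{apriori}),
\begin{align*}
\frac2L\|\nabla(u-U_N^h)\|^2_{L^2(\Om)}
&=\sum_{k\le N}\|u_k-u_k^h\|_{a_k}^2+\sum_{k>N}\|u_k\|_{a_k}^2\\
&\lesssim h^2\sum_{k\le N}\ka_k^2\|f_k\|_0^2+N^{-2}\sum_{k>N}\|f_k\|_0^2.
\end{align*}
Together with (\ref{Parseval}), this proves (\ref{strong}). If in addition $f\in h^2(\Om)$, then,
as $f$ vanishes on the bases of the prism,
\[
\|\pa_3f\|^2_{L^2(\Om)}=-\int_\Om f\,\pa_{33}f\,dx\le\|f\|_{L^2(\Om)}\|\pa_{33}f\|_{L^2(\Om)},
\]
and (\ref{main}) follows.
\end{proof}

\section{Conclusion}

The optimal rate of the FSCM follows from the best approximation property of its two steps. The
first step determines the singularity coefficient to order $h^{1/2}$, and the second one gains
another factor $h^{1/2}$.

The argument gives slightly more than the original theorem. The error on the $k$-th mode is
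bounded by a multiple of $kh\|f_k\|_0$, instead of $k^2h\|f_k\|_0$ in
\cite[Theorem 5.1]{CJKLZ1}, so the assumption $f\in h^2(\Om)$ can be dropped. Moreover, any
threshold exponent $\theta\in[\frac12,1]$ is admissible. With $\theta=\frac12$, only
$O(h^{-1/2})$ singularity coefficients have to be computed.

\end{document}
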